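# An elementary proof of the Prajapati–Shah theorems on expansive actions on Chabauty spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prajapati and Shah proved a structure theorem for locally compact groups with an automorphism that acts expansively on the space of closed subgroups. They also showed that a contractive automorphism acts in this way exactly when the group is a finite product of groups $\mathbb Q_p$ for distinct primes $p$. We give a short proof of both theorems from textbook results. The classification of contraction groups and all $p$-adic Lie theory are replaced by a comparison of two subgroups of index $p$. The ergodic theory of compact groups and the theory of tidy subgroups are not needed either.

## 1. Introduction

Let $G$ be a locally compact Hausdorff group. Let $\mathrm{Sub}_G$ be the compact space of its closed subgroups, with the Chabauty topology. For $T\in\mathrm{Aut}(G)$ put
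$$C(T)=\{x: T^nx\to e\text{ as }n\to+\infty\},\qquad M(T)=\{x:\{T^nx\}_{n\in\mathbb Z}\text{ is relatively compact}\}.$$
The automorphism $T$ is *contractive* if $C(T)=G$. It is *expansive on $G$* if $\bigcap_{n\in\mathbb Z}T^nV=\{e\}$ for some identity neighbourhood $V$. A subgroup $H$ is *invariant* if $TH=H$.

The two main results of Prajapati and Shah [PS] are Theorems 4.1 and 4.7 of the arXiv version of their paper. The second depends on the first, and we prove both.

**Theorem A.** *Suppose that $T$ acts expansively on $\mathrm{Sub}_G$. Then:*

1. *$G$ is totally disconnected;*
2. *$T$ is expansive on $G$;*
3. *$C(T)$ and $C(T^{-1})$ are closed, and $C(T)C(T^{-1})$ is open;*
4. *$M(T)$ is finite. In particular, if $G$ is compact then $G$ is finite.*

**Theorem B.** *Suppose that $T$ is contractive. Then $T$ acts expansively on $\mathrm{Sub}_G$ if and only if $G\cong\mathbb Q_{p_1}\times\dots\times\mathbb Q_{p_k}$ for distinct primes $p_1,\dots,p_k$, with $k\ge0$. In that case each factor is invariant.*

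### Previous work

The only proof of these theorems that I know is the original one.

For Theorem A, it treats Lie groups through the radical and the finiteness of the outer automorphism group of a semisimple group. It treats compact groups through Schmidt's structure theory [Sc] and the Kitchens–Schmidt theorem on density of periodic points [KS]. It then applies results of Baumgartner–Willis [BW], Willis [Wi] and Glöckner–Raja [GR].

For Theorem B, it also uses:

- the Glöckner–Willis classification of simple contraction groups, and their structure theorem [GW];
- Wang's results on $p$-adic groups [Wan];
- a theorem of Reddy [Re];
- a separate analysis of $\mathrm{Sub}_{\mathbb Q_p^n}$.

Later papers treat polycyclic groups and lattices [PPS], and strengthen the connected Lie case to spaces of one-parameter subgroups [CLS, LS].

### What is new

The statements are those of [PS], except that metrizability is not assumed. The contribution is the proof, which quotes none of the results just listed. It has three main ideas.

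- **Section 3.** A nontrivial connected Lie group has a nontrivial invariant connected abelian subgroup, by linear algebra in dimension at most two.
- **Section 4.** A nontrivial element of $C(T)\cap C(T^{-1})$ produces two subgroups, of orders $p$ and $p^2$, that $T$ never separates. This quickly gives A(3) and A(4).
- **Section 5.** In the contractive case, a small pro-$p$ subgroup that is not procyclic produces two subgroups, of index $p$ in a common group, that $T$ never separates. Sylow theory then gives Theorem B.

### Background used

We use the following classical facts.

**(F1)** In a totally disconnected locally compact group, the compact open subgroups form a base at $e$ (van Dantzig).

**(F2)** Every pro-$p$ subgroup of a profinite group lies in a Sylow $p$-subgroup. Sylow subgroups map onto Sylow subgroups of finite continuous quotients. Every proper closed subgroup of a pro-$p$ group is killed by a nonzero continuous homomorphism to $\mathbb F_p$. Closed subgroups of procyclic groups are procyclic. See [RZ, Chapter 2].

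**(F3)** A connected locally compact abelian group is $\mathbb R^d\times D$, where $D$ is compact and connected. The Pontryagin dual of $D$ is torsion-free. See [HM, Chapters 7–8].

**(F4)** A connected locally compact group has a largest compact normal subgroup, and the quotient by it is a Lie group (Gleason–Yamabe and Iwasawa; see [MZ, Iw]).

**(F5)** If $G$ is compact and connected, then $G/Z(G)$ is a direct product of centre-free simple compact connected Lie groups [HM, Theorem 9.24].

Facts (F3)–(F5) are used only for A(1). The original proof also uses (F4).

## 2. Separating pairs

Let $K\subseteq G$ be compact and let $U$ be an identity neighbourhood. Call $A,B\in\mathrm{Sub}_G$ *$(K,U)$-close* if
$$A\cap K\subseteq BU\quad\text{and}\quad B\cap K\subseteq AU.$$
These relations form a base of neighbourhoods of the diagonal in $\mathrm{Sub}_G\times\mathrm{Sub}_G$. This standard fact is verified in the appendix.

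Hence $T$ acts expansively on $\mathrm{Sub}_G$ exactly when there is a *separating pair*: a pair $(K,U)$ such that
$$T^nA\text{ and }T^nB\text{ are }(K,U)\text{-close for all }n\in\mathbb Z\quad\Longrightarrow\quad A=B.$$
When $\mathrm{Sub}_G$ is not metrizable, we take this as the definition. A pair remains separating if we enlarge $K$, shrink $U$, or apply the same power of $T$ to both.

**Lemma 1.** *Let $(K,U)$ be a separating pair for $T$.*

*(a) If $H$ is a closed invariant subgroup, then $T$ acts expansively on $\mathrm{Sub}_H$. If $H$ is also normal, then $T$ acts expansively on $\mathrm{Sub}_{G/H}$.*

*(b) There are only finitely many closed invariant subgroups.*

*(c) Let $S\in\mathrm{Aut}(G)$ commute with $T$, and suppose $x\in S(x)U\cap S^{-1}(x)U$ for all $x\in K$. Then $SA=A$ for every $A\in\mathrm{Sub}_G$.*

*Proof.* (a) The pair $(K\cap H,U\cap H)$ is separating for $H$. For the quotient, use the images of $K$ and $U$. If two subgroups of $G/H$ are close for this pair, their preimages are $(K,U)$-close.

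(b) Cover $K$ by finitely many open sets $O_i$ with $O_i^{-1}O_i\subseteq U$. Two closed subgroups that meet the same sets $O_i$ are $(K,U)$-close. If both are invariant, they are therefore equal.

(c) By hypothesis, every closed subgroup $B$ is $(K,U)$-close to $SB$. Apply this to $B=T^nA$, for which $SB=T^n(SA)$. ∎

Parts (a) and (b) are also used in [PS]. Part (c) is the familiar discreteness of the centralizer of an expansive homeomorphism; compare [Wal].

## 3. Proof of Theorem A(1)

By Lemma 1(a), we may assume that $G$ is connected. We must show that $G$ is trivial.

**Abelian groups.** Write $G=\mathbb R^d\times D$ as in (F3). The subgroup $D$ is the largest compact subgroup, so it is invariant. Its dual is a $\mathbb Z[t,t^{-1}]$-module, which has only finitely many submodules by Lemma 1(b).

If the dual were nonzero, it would contain a simple submodule, isomorphic to $\mathbb Z[t,t^{-1}]/\mathfrak m$ for a maximal ideal $\mathfrak m$. A field that is finitely generated as a ring is finite, whereas the dual is torsion-free. So $D$ is trivial.

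Now $T$ is a linear map of $\mathbb R^d$ and commutes with scalars. Lemma 1(c) gives $s\mathbb Z^d=\mathbb Z^d$ for all real $s$ near $1$. Hence $d=0$.

**Lie groups.** If $G\ne\{e\}$, the derivative of $T$ has an invariant subspace $E$ of dimension $1$ or $2$ in the Lie algebra. Either $[E,E]=0$, or $[E,E]$ is an invariant line. In both cases there is a nonzero invariant abelian subalgebra $\mathfrak a$. Then $\overline{\exp\mathfrak a}$ is a nontrivial closed connected abelian invariant subgroup. This contradicts the abelian case.

**General groups.** The largest compact normal subgroup is invariant. By (F4), Lemma 1(a) and the Lie case, it is all of $G$. So $G/Z(G)=\prod_iJ_i$ as in (F5). The factors are the minimal nontrivial closed normal subgroups of this product, so $T$ permutes them.

Suppose there is a factor $J$. If its orbit is finite, the product of the factors in that orbit is an invariant compact connected Lie group. If its orbit is infinite, then
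$$\{(T^nx)_{n\in\mathbb Z}:x\in J\}\subseteq\prod_{n\in\mathbb Z}T^nJ$$
is an invariant copy of $J$. Either conclusion contradicts the Lie case. So $G$ is abelian, and hence trivial. ∎

## 4. Proof of Theorem A(2)–(4)

By A(1) and (F1), there is a separating pair $(K,V)$ in which $V$ is a compact open subgroup. Put
$$V_{[i,j]}=\bigcap_{i\le n\le j}T^nV,\qquad V_+=\bigcap_{n\ge0}T^nV,\qquad V_-=\bigcap_{n\le0}T^nV.$$
Recall that a decreasing sequence of compact sets eventually lies in any open set containing its intersection.

**Step 1. $T$ is expansive on $G$.**

The subgroups $\bigcap_{n\in\mathbb Z}T^nV$ and $\{e\}$ are invariant and $(K,V)$-close, so they are equal. This proves A(2).

The compact groups $T^kV_-$ and $T^{-k}V_+$ therefore decrease to $\{e\}$ as $k\to\infty$. It follows that
$$C(T)=\bigcup_{k\ge0}T^{-k}V_-,\qquad C(T^{-1})=\bigcup_{k\ge0}T^kV_+.\tag{1}$$

**Step 2. $V_+V_-$ contains an open subgroup $O$.**

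This short argument is due to Willis [Wi]; see also [GR]. The groups $V_{[0,m]}$ decrease to $V_+$. So for all $m\ge m_0$, say, they lie in the open set $V_+\,T^{-1}V$. Since $V_+\subseteq V_{[0,m]}$, this gives
$$V_{[0,m]}=V_+V_{[-1,m]}\qquad(m\ge m_0).$$
Take $m=m_0+k$ and apply $T^{-k}$. As $T^{-k}V_+\subseteq V_+$, we get
$$V_{[-k,m_0]}\subseteq V_+V_{[-k-1,m_0]}\qquad(k\ge0).$$
Put $O=V_{[0,m_0]}$ and let $x\in O$. By induction, $V_+x$ meets every $V_{[-k,m_0]}$. By compactness it meets $V_-$. Thus $O\subseteq V_+V_-$.

Consequently $C(T^{-1})C(T)=C(T^{-1})\,O\,C(T)$ is open. So is its inverse $C(T)C(T^{-1})$.

**Step 3. $C(T)\cap C(T^{-1})=\{e\}$.**

Suppose $x\ne e$ lies in this intersection. For some $j$, it lies in the compact group $\bigcap_{|n|\ge j}T^nV$. That group meets the open subgroup $V_{[-j,j]}$ trivially, so it is finite. Replacing $x$ by a power, we may assume that $x$ has prime order $p$.

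The set $L=\bigcup_nT^n\langle x\rangle$ is compact, because it consists of $e$ and finitely many sequences converging to $e$. Choose an open subgroup $V'\subseteq V$ with $gV'g^{-1}\subseteq V$ for all $g\in L$. Choose $k\ge1$ with $T^nx\in V'$ whenever $|n|\ge k$, and put $y=T^{2k}x$. Then
$$\text{for every }n\in\mathbb Z,\text{ at least one of }T^nx,\ T^ny\text{ lies in }V'.\tag{2}$$

Both $T^nx$ and $T^ny$ lie in $L$, so (2) gives $T^n[x,y]\in V$ for every $n$. By Step 1, $x$ and $y$ commute. (This commutation of distant translates is familiar from group shifts.) Also $\langle x\rangle\ne\langle y\rangle$, since otherwise $x$ would have a finite orbit, contrary to $T^nx\to e$.

Thus $A=\langle xy\rangle$ has order $p$, while $B=\langle x,y\rangle$ has order $p^2$. Moreover $B=A\langle x\rangle=A\langle y\rangle$. By (2),
$$T^nA\subseteq T^nB\subseteq(T^nA)V\qquad\text{for all }n\in\mathbb Z.$$
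This contradicts the choice of $(K,V)$.

**Step 4. The contraction groups are closed.**

Suppose $uv\in C(T)$, with $u\in V_+$ and $v\in V_-$. Then $u\in C(T)\cap C(T^{-1})$, so $u=e$. Hence $C(T)\cap O=V_-\cap O$. So $C(T)$ is a locally closed subgroup, and therefore closed, and $V_-$ is open in it. The same holds for $C(T^{-1})$ and $V_+$. This completes A(3).

**Step 5. $M=M(T)$ is finite.**

Let $x=uv\in M\cap O$, with $u\in V_+$ and $v\in V_-$. For $n\ge0$ we have $T^{-n}u\in V_+$. Hence $\{T^{-n}v:n\ge0\}$ is a relatively compact subset of the closed group $C(T)$. By (1) and Step 4, it lies in a single $T^{-k}V_-$. So $v\in\bigcap_{n\ge0}T^{n-k}V_-=\{e\}$. Symmetrically, $u=e$.

The invariant subgroup $M$ is therefore discrete, hence closed, and all $T$-orbits in it are finite. So the set $F=\bigcup_nT^n(K\cap M)$ is finite.

If $A,B\le M$ satisfy $A\cap F=B\cap F$, then $T^nA\cap K=T^nB\cap K$ for all $n$, and so $A=B$. Thus $M$ has only finitely many subgroups. It is then a finite union of cyclic groups, none of which is infinite. This proves A(4). ∎

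## 5. Proof of Theorem B: necessity

Let $T$ be contractive and act expansively on $\mathrm{Sub}_G$. By Section 4, $W=V_-$ is a compact open subgroup of $G=C(T)$. The groups $W_n=T^nW$, $n\in\mathbb Z$, decrease, form a base at $e$, and cover $G$. Each is isomorphic to $W$.

Put $a=[W:W_1]$. Then $[W:W_n]=a^n$ for $n\ge0$. So the index of every open subgroup of $W$ divides a power of $a$.

Choose an open normal subgroup $N$ of $W$ with $N\subseteq W_1$, and choose $s$ with $W_s\subseteq N$. Take a separating pair and apply a power of $T$ that moves its compact set into $W_s$. This shows that $(W_s,W_r)$ is separating for some $r\ge s$.

We use expansiveness only through the following consequence, for closed subgroups $A$ and $B$:
$$A\cap W_s=B\cap W_s\quad\text{and}\quad AW_r=BW_r\qquad\Longrightarrow\qquad A=B.\tag{3}$$
Indeed, for $n\le0$ we have $T^{-n}W_s\subseteq W_s$, so the first equality gives $T^nA\cap W_s=T^nB\cap W_s$. For $n\ge0$ we have $T^nW_r\subseteq W_r$, so the second gives $(T^nA)W_r=(T^nB)W_r$. In both cases $T^nA$ and $T^nB$ are $(W_s,W_r)$-close.

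**Step 1. Every pro-$p$ subgroup of $W$ is procyclic.**

Since $W\cong W_r$, it suffices to consider a nontrivial closed pro-$p$ subgroup $Q\le W_r$. Then $p$ divides $a$, and hence divides $[W:N]$. A Sylow $p$-subgroup of $W$ containing $Q$ therefore contains an element $x\notin N$. Let $H=\overline{\langle x,Q\rangle}$, which is a pro-$p$ group. It is enough to show that $H=\overline{\langle x\rangle}$.

Suppose not. By (F2) there is a nonzero continuous homomorphism $\alpha:H\to\mathbb F_p$ with $\alpha(x)=0$. Necessarily $\alpha(Q)=\mathbb F_p$.

Since $Q\subseteq N$, the quotient $H/(H\cap N)$ is a nontrivial cyclic $p$-group generated by the image of $x$. So there is a continuous homomorphism $\beta:H\to\mathbb F_p$ with $\beta(x)=1$ and $\beta(H\cap N)=0$. Put
$$A=\ker\alpha,\qquad B=\ker(\alpha+\beta).$$

The maps $\alpha$ and $\alpha+\beta$ agree on $H\cap N$, so $A\cap W_s=B\cap W_s$. Both map $Q$ onto $\mathbb F_p$, so $AQ=H=BQ$, and hence $AW_r=BW_r$. By (3), $A=B$. But $x\in A\setminus B$, a contradiction.

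**Step 2. $W$ is procyclic.**

For a closed subgroup $H\le W$, let $H^m$ be the closed subgroup generated by the $m$-th powers in $H$. By Step 1 and (F2), every finite continuous quotient of $H$ has cyclic Sylow subgroups. Its order therefore equals its exponent. Applied to the finite quotients of $H/H^m$, this gives
$$[H:H^m]\le m.\tag{4}$$

Put $b=a!$, and define $H_0=W$ and $H_{n+1}=H_n^{\,b}$. By (4), these are open normal subgroups of $W$, and $|H_n/H_{n+1}|\le b$. Since $[W_n:W_{n+1}]=a$, the $b$-th power of any element of $W_n$ lies in $W_{n+1}$. Hence $H_n\subseteq W_n$, and the $H_n$ form a base at $e$.

The group $W$ acts by conjugation on each $H_n/H_{n+1}$, a set with at most $b$ elements. So the subgroup $Y=W^{b!}$, which is open by (4), acts trivially on all these quotients. Each finite group $Y/(Y\cap H_n)$ is therefore nilpotent. Its Sylow subgroups are cyclic, so it is cyclic.

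Thus $Y$ is procyclic. It contains some $W_n\cong W$, so $W$ is procyclic.

**Step 3. Identification of $G$.**

The group $G=\bigcup_nW_n$ is abelian, and we write it additively. The subgroup $W_{n+1}$ has index $a$ in the procyclic group $W_n$, so $W_{n+1}=aW_n$. Also $W/W_n$ is cyclic of order $a^n$ for $n\ge0$. Hence
$$W\cong\varprojlim\mathbb Z/a^n\mathbb Z\cong\prod_{p\mid a}\mathbb Z_p.$$
In particular, $G$ is torsion-free, multiplication by $a$ is bijective on $G$, and $G=\bigcup_na^{-n}W$. The displayed isomorphism therefore extends to a group isomorphism
$$G\cong\bigcup_{n\ge0}a^{-n}\prod_{p\mid a}\mathbb Z_p=\prod_{p\mid a}\mathbb Q_p.$$
It restricts to a homeomorphism between open subgroups, so it is a homeomorphism. ∎

## 6. Proof of Theorem B: sufficiency

We prove the slightly stronger statement of [PS, Corollary 4.6(2)]. As in that proof, the first step is to split closed subgroups as products.

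**Proposition 2.** *Let $G=\prod_{p\in\pi}\mathbb Q_p$ for a finite set $\pi$ of primes. Every $T\in\mathrm{Aut}(G)$ preserves each factor. If $T$ is contractive, or merely expansive on $G$, then $T$ acts expansively on $\mathrm{Sub}_G$.*

*Proof.* By the Chinese remainder theorem, $\mathbb Z$ is dense in the ring $R=\prod_{p\in\pi}\mathbb Z_p$. So closed subgroups of $G$ are $R$-submodules, and $T$ is $R$-linear. Using the idempotents of $R$, we see that every closed subgroup is a product $A=\prod A_p$ and that $T$ preserves each factor. On $\mathbb Q_p$ it is multiplication by some $\lambda_p\ne0$. Either hypothesis on $T$ forces $|\lambda_p|_p\ne1$.

Choose $c\ge\max(|\lambda_p|_p,|\lambda_p|_p^{-1})$ for all $p\in\pi$. Let $K=\{x:|x_p|_p\le c\text{ for all }p\}$. We claim that $(K,R)$ is separating.

Let $A\ne B$. After exchanging them if necessary, there are $p$ and $z\in B_p\setminus A_p$. Choose $n\in\mathbb Z$ with $1<|\lambda_p^nz|_p\le c$. Then $T^nz\in T^nB\cap K$, and $\lambda_p^nz$ lies in neither $\lambda_p^nA_p$ nor $\mathbb Z_p$. The $\mathbb Z_p$-submodules of $\mathbb Q_p$ form a chain, so it does not lie in their sum. Hence $T^nz\notin T^nA+R$. ∎

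This completes the proof of Theorem B.

**Remark.** Lemma 1(c) also gives the result of [PS] that no $T\in\mathrm{GL}_n(\mathbb Q_p)$ with $n\ge2$ acts expansively on $\mathrm{Sub}_{\mathbb Q_p^n}$. Choose a nonscalar matrix $X$ commuting with $T$, taking $X=T$ unless $T$ is scalar. If the action were expansive, then for large $k$ the matrix $I+p^kX$ would preserve every line. It would then be scalar, which it is not.

## Appendix: the Chabauty uniformity

The Chabauty topology is generated by the conditions "misses a given compact set" and "meets a given open set". We verify the fact stated at the start of Section 2.

*Each closeness relation is a neighbourhood of the diagonal.* Cover $K$ by finitely many compact sets $C_i$, each contained in an open set $O_i$ with $O_i^{-1}O_i\subseteq U$. Given $H\in\mathrm{Sub}_G$, consider the subgroups that miss every $C_i$ missed by $H$ and meet every $O_i$ met by $H$. They form a neighbourhood of $H$, and any two of them are $(K,U)$-close.

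*Each open neighbourhood of the diagonal contains a closeness relation.* Let $A\ne B$, say $x\in A\setminus B$. Choose compact neighbourhoods $K$ of $x$ and $U$ of $e$ with $KU^{-1}\cap B=\emptyset$. No pair sufficiently near $(A,B)$ is $(K,U)$-close. The complement of the given neighbourhood is compact, so finitely many such choices cover it. Take the union of the corresponding sets $K$ and the intersection of the sets $U$.
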